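# Critical endpoints of the quark-meson model in a finite box

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume dependence of the two-flavor chiral phase diagram is derived analytically in the mean-field quark-meson model, with and without vacuum fluctuations and for three boundary conditions. With vacuum fluctuations, a box of any size $L$ has infinitely many critical endpoints. For $L\to0$ the endpoint of the lowest nonzero momentum shell lies at $T\propto L^5$. For $L\to\infty$ a fixed window of the cold dense phase contains at least of order $L^2$ endpoints, the highest at $T=L^{-2+o(1)}$. We also obtain the leading displacement of the bulk endpoint and the sharp temperature below which higher cumulants oscillate in sign.

## 1. Introduction

Hot and dense QCD matter is expected to restore chiral symmetry, possibly through a first-order transition with a critical endpoint (CEP). Collision experiments and lattice simulations both work with small systems, so the dependence of the CEP on the volume has been studied in many approaches [1–8].

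Juričić and Schaefer [1] followed the CEP of the mean-field quark-meson model numerically in a cubic box. They found a trajectory that depends strongly on the vacuum term, the loss of the CEP near $L\approx2.4$ fm, and additional discontinuities with their own endpoints. Further endpoints and step-like transitions were also found in [4,5,7]. These determinations are numerical. To our knowledge, no law for the number or the temperatures of the endpoints has been derived. The aim of this paper is to prove such laws.

We use the model

$$\mathcal L=\bar q\left(i\gamma^\mu\partial_\mu-g(\sigma+i\gamma_5\vec\tau\cdot\vec\pi)+\mu\gamma^0\right)q+\tfrac12(\partial\phi)^2-U,\qquad U=\tfrac\lambda4(\phi^2-v^2)^2-c\sigma ,\tag{1}$$

with $\phi=(\sigma,\vec\pi)$ and $c>0$. We write $m=g\sigma$, $h=c/g$ and $\nu=2N_cN_f=12$. The standard mean-field approximation (sMFA) omits the quark vacuum term, and the renormalized one (rMFA) keeps it [9]. The rMFA potential is unbounded below at very large fields, so we minimize over a fixed range $0\le m\le M$ and choose units with $M=1$. The symbols $\lesssim,\gtrsim,\asymp$ suppress positive constants independent of $L$.

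All statements concern the minimized potential for homogeneous fields, as in [1,2,5,7]. Its singularities are rounded once meson modes are integrated over [10]. The results are asymptotic and use no numerical solution of the model.

## 2. Finite volume effects

Consider a cube of side $L$. Periodic boundary conditions (PBC) give $p^2=(2\pi/L)^2n$ with integer $n\ge0$, and PBC\* omit $n=0$. Antiperiodic ones (ABC) give $p^2=(\pi/L)^2n$ with $n\equiv3\pmod 8$. In each case the shell $n$ contains $r_3(n)$ momenta, where $r_3(n)$ counts the representations of $n$ as a sum of three squares.

With $E=\sqrt{p^2+m^2}$, the grand potential is

$$\Omega_L=V_L(m)-\frac{\nu T}{L^3}\sum_{p}\sum_\pm\ln\left(1+e^{-(E\pm\mu)/T}\right).\tag{2}$$

In sMFA, $V_L=U$. In rMFA,

$$V_L=U-\frac{\nu m^4\ln m}{16\pi^2}+\frac{\nu m^2}{2\pi^2}\sum_{l\in\mathbb Z^3\setminus0}\eta_l\frac{K_2(mR_l)}{R_l^2},\qquad R_l=|l|L .\tag{3}$$

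Here $\eta_l=1$ for PBC and $\eta_l=(-1)^{l_1+l_2+l_3}$ for ABC. For PBC\* one adds $\nu m/L^3$ to the PBC expression. Expanding the mode sum in $m^2$ gives, up to a constant, the equivalent form

$$V_L=U+\frac{\nu\alpha m^2}{4\pi L^2}+\beta_Lm^4-\frac{\nu}{L^3}\sum_{p\neq0}\left(E-|p|-\frac{m^2}{2|p|}+\frac{m^4}{8|p|^3}\right),\tag{4}$$

with an extra term $-\nu m/L^3$ for PBC. Here $\beta_L=O(1+|\ln L|)$. The constant $-\alpha$ is the zeta-regularized sum of $2\pi/(L|p|)$. Its standard values are $\alpha\approx2.8373$ for PBC and PBC\*, and $\alpha\approx0.8019$ for ABC.

Let $N(E)$ be the sum of the quark and antiquark Fermi functions, and let $\varphi_T(y)=[4T\cosh^2(y/2T)]^{-1}$. The gap function $F=\partial_m\Omega_L$ and its partial derivatives are

$$F=V_L'+\frac\nu{L^3}\sum_p\frac mE N,\qquad F_\mu=\frac\nu{L^3}\sum_p\frac mE\left[\varphi_T(E-\mu)-\varphi_T(E+\mu)\right],\tag{5}$$

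$$F_m=B-D,\quad B=V_L''+\frac\nu{L^3}\sum_p\frac{p^2}{E^3}N,\quad D=\frac\nu{L^3}\sum_p\frac{m^2}{E^2}\sum_\pm\varphi_T(E\pm\mu).\tag{6}$$

Note that $F_\mu>0$ for $m,\mu>0$.

A *minimizer* always means a global one. A *first-order point* is a point $(T,\mu)$ with more than one minimizer. A *CEP* is a point with $T>0$ and a unique interior minimizer that is a limit of first-order points. By Rolle's theorem, $F=F_m=F_{mm}=0$ at a CEP.

### 2.1 Displacement of the bulk endpoint

Suppose that the infinite-volume model has a CEP at $(m,T,\mu)$ with $\mu>0$ and $F_{mmm}>0$. At this point define

$$\gamma=\partial_m(F_T/F_\mu),\qquad \kappa=\sqrt{m^2+(\pi T-i\mu)^2},\quad \operatorname{Re}\kappa>0 .$$

Upper signs below refer to PBC and lower signs to ABC.

**Theorem 1.** *One has $\gamma>0$, and for large $L$ there is exactly one CEP near the bulk one. In rMFA its temperature is shifted by*

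$$\delta T=\mp\frac{6\nu m^2T}{\pi\gamma F_\mu}\operatorname{Re}\frac{e^{-\kappa L}}{\kappa}+O\!\left(L^{-1}e^{-L\operatorname{Re}\kappa}\right).\tag{7}$$

*In sMFA there is the additional term*

$$\pm\frac{3\nu m^2}{\pi^2\gamma F_\mu}K_1(mL)\left[1+O(1/L)\right],\tag{8}$$

*which dominates if and only if $(\pi T)^{-2}<m^{-2}+\mu^{-2}$. If the zero mode is omitted, the displacement is of exact order $L^{-3}$, and its component across the phase boundary has opposite signs in sMFA and rMFA.*

*Proof.* In the bulk, $F_T/F_\mu$ is the mean of $N_T/N_\mu$ over $E>m$ with the positive weight $\sqrt{E^2-m^2}\,N_\mu$. With $z=E/T$ and $u=\mu/T$,

$$\frac{N_T}{N_\mu}=\frac{z\coth(z/2)+(\cosh u-1)\,z\coth z}{\sinh u}-u ,$$

which increases with $E$. The quantity $\gamma$ is its covariance with the increasing function $-m/(E^2-m^2)$, so $\gamma>0$.

The Jacobian of $(F,F_m,F_{mm})$ with respect to $(T,\mu,m)$ is therefore $-\gamma F_\mu^2F_{mmm}\ne0$. The point is a nondegenerate cusp and persists, together with its first-order line, under a small smooth perturbation $\delta F$. The minimum remains global because $\Omega_L\to\Omega_\infty$ uniformly. Linearizing $F=F_m=0$ gives

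$$\delta T=-\gamma^{-1}\partial_m(\delta F/F_\mu),\qquad F_T\,\delta T+F_\mu\,\delta\mu=-\delta F .\tag{9}$$

The quark loop contributes $-2\nu mTL^{-3}\sum_{j,p}(p^2+\kappa_j^2)^{-1}$ to $F$, where $\kappa_j^2=m^2+(\omega_j-i\mu)^2$ and $\omega_j=(2j+1)\pi T$. Poisson summation gives in rMFA

$$\delta F=-\frac{\nu mT}{\pi}\sum_{l\ne0}\frac{\eta_l}{R_l}\sum_{j\ge0}\operatorname{Re}\,e^{-\kappa_jR_l}.\tag{10}$$

Both $\partial\kappa_j/\partial\omega_j=(\omega_j-i\mu)/\kappa_j$ and $\partial\kappa_j/\partial m=m/\kappa_j$ have positive real part. Hence $\operatorname{Re}\kappa_j$ increases with $j$ and is at least $\omega_j$. The six terms with $j=0$, $|l|=1$ thus dominate, and (9) gives (7).

In sMFA the vacuum part must be removed. This adds $\nu m^2\sum_l\eta_lK_1(mR_l)/(2\pi^2R_l)$ to (10) and gives (8). The stated inequality is equivalent to $m<\operatorname{Re}\kappa$.

For PBC\*, up to exponentially small terms, $\delta F=\nu[1-N(m)]/L^3>0$ in rMFA and $\delta F=-\nu N(m)/L^3<0$ in sMFA. The second equation in (9) gives the last claim. ∎

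Exponential convergence of the vacuum condensate was derived by Poisson summation in [4]. At the CEP the exponent is complex, so in rMFA the endpoint oscillates for PBC and ABC whatever the parameters. For illustration, $(m,T,\mu)=(200,30,300)$ MeV gives a decay length of 1.6 fm and a period of 5.3 fm. When (8) dominates, the shift has a fixed sign. This is in line with the different sMFA and rMFA trajectories in [1].

### 2.2 Endpoints at fixed and small size

The equations $F=F_m=F_{mm}=0$ can also hold on metastable branches. The following criterion produces endpoints of the true minimum.

**Lemma 1.** *Let $0<\mu_1(T)<\mu_2(T)$ be continuous on $[T_0,T_1]$, with $T_0>0$, and let all minimizers on and between these curves be interior. Assume:*

1. *On each curve the minimizer $m_i(T)$ is unique and has $F_m>0$.*
2. *At $T_1$ there is no first-order point between the curves.*
3. *At $T_0$ some $m_\ast\in(m_2,m_1)$ satisfies $F=0$ and $F_m<0$ for some $\mu>0$.*

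*Then there is a CEP strictly between the curves with $T>T_0$.*

*Proof.* Since $F_\mu>0$, minimizers do not increase with $\mu$. The set $\mathcal M(T)$ of all minimizers for $\mu_1\le\mu\le\mu_2$ therefore lies in $[m_2,m_1]$.

If the minimizer is always unique, it is continuous in $\mu$ and fills this interval. If two minimizers coexist, the values between them can be minimizers only at that same $\mu$, and by analyticity not all of them are. So first-order points occur at $T$ exactly when $\mathcal M(T)\ne[m_2,m_1]$.

The graph of $\mathcal M$ is closed, so these temperatures form a relatively open set. It does not contain $T_1$. It contains $T_0$, because $m_\ast$ is stationary for only one $\mu$ and is a local maximum there. Its supremum thus exceeds $T_0$ and does not belong to it. A limit of first-order points at this supremum is a CEP. It is not on either curve, because $F_m=0$ there. ∎

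For a shell with momentum $q>0$ and degeneracy $r>0$, define

$$A=V_L''(0)+\frac\nu{L^3}\sum_{0<|p|<q}\frac1{|p|},\qquad b=\frac{\nu r}{L^3q},\qquad \Theta(f)=\frac{h^2\,b\,f(1-f)}{q\,(A+bf)^3}.\tag{11}$$

For $A>0$ the maximum of $\Theta$ on $[0,1]$ is at $f_\ast=A/(A+b+\sqrt{A^2+Ab+b^2})$.

**Theorem 2.** *Fix any $L_0$. In rMFA, for all three boundary conditions, there is a $q_0$ such that for every $L\le L_0$ each shell with $q\ge q_0$ has its own CEP, located at*

$$\mu=q+O(q^{-5}),\qquad T=[1+o(1)]\,\Theta(f_\ast).\tag{12}$$

*The errors refer to $q\to\infty$ and are uniform in $L\le L_0$. The same holds in sMFA at fixed $L$. For PBC in sMFA, $h$ is replaced by $h-\nu/L^3$, which must then be positive.*

*Proof.* Put $\Delta=1/(qL^2)$, so that $1/q\lesssim\Delta\le q/(3\pi^2)$. Every other shell momentum is more than $3\Delta$ away from $q$. We work in the rectangle $|\mu-q|\le\Delta$, $0<T\le T_1=\Delta/\sqrt q$.

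For PBC the zero mode contributes $-\nu[1-N(m)]/L^3$ to $F$ in rMFA, which is exponentially small in $\sqrt q$. In sMFA it contributes $\nu/L^3$ more, which is the stated change of $h$.

Apart from the zero mode, $F=-h+mW$, and we claim that $W\gtrsim q^2$ on $0<m\le1$. If $qL\le4\pi$, this follows from the $\alpha$ term in (4). If $qL>4\pi$, the contribution of $V_L$ to $W$ is bounded below, and the occupied modes with $|p|\le q/2$ contribute $\gtrsim q^2$. Hence $F(0)<0$, and $F>0$ for $m\ge Cq^{-2}$ with a fixed $C$. All minimizers are interior and lie below this bound. The same mode count gives $A\asymp A+b\asymp q^2$.

For $m\le Cq^{-2}$, all other shells have $|E-\mu|/T\ge\sqrt q$. They are full or empty up to exponentially small corrections to $F$ and $F_m$. Let $f$ be the quark occupation of the shell $q$. At any stationary point, (5) and (6) give

$$m=\frac{h\,[1+o(1)]}{A+bf},\qquad \frac{F_m}{A+bf}=1+o(1)-[1+o(1)]\frac{\Theta(f)}T .\tag{13}$$

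Fix a small $\delta>0$. If $T\ge(1+\delta)\Theta(f_\ast)$, every stationary point is a strict minimum, so there is only one. This includes $T=T_1$, since $\Theta\lesssim q^{-5}\ll T_1$. The same conclusion holds on the sides $\mu=q\pm\Delta$, where $f(1-f)/T$ is exponentially small.

At $T_0=(1-\delta)\Theta(f_\ast)$ set $\mu=\sqrt{q^2+m^2}+T_0\ln[f_\ast/(1-f_\ast)]$. This keeps $f=f_\ast$ and stays inside the rectangle for $m\le Cq^{-2}$. Along this path $F$ changes sign at some $m_\ast$, where $F_m<0$ by (13). Since $F_\mu>0$, the value $m_\ast$ lies between the minimizers on the two sides.

Lemma 1 now gives a CEP with the temperature in (12). There $F_m=0$, so (13) keeps $f$ away from 0 and 1. Hence $\mu=\sqrt{q^2+m^2}+O(T)=q+O(q^{-5})$. ∎

At fixed $L$ one has $A\simeq\nu q^2/4\pi^2$ and $b/A\to0$. There is thus an infinite sequence of endpoints with

$$T\simeq\frac{16\pi^6h^2\,r_3(n)}{\nu^2L^3\mu^8}.\tag{14}$$

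For small $L$ in rMFA, the theorem covers every nonzero shell. For the lowest one, $A\simeq\nu\alpha/(2\pi L^2)$, and (12) becomes

$$\text{PBC, PBC}^\ast:\ \ \mu\simeq\frac{2\pi}L,\ \ T\approx0.093\,\frac{h^2L^5}{\nu^2};\qquad \text{ABC}:\ \ \mu\simeq\frac{\sqrt3\pi}L,\ \ T\approx1.6\,\frac{h^2L^5}{\nu^2}.\tag{15}$$

The branch followed in [1] may end or leave the region scanned there, and we do not claim that it connects to (15). However, the rMFA phase diagram as a whole never loses its endpoints. They move to large $\mu$ and very small $T$, where a numerical scan easily misses them.

Additional endpoints also do not require the zero mode, with which they were associated in [1,5]. They come from the filling of shells, the mechanism observed numerically in [7] and known for Landau levels [11].

### 2.3 Endpoints in large volumes

At fixed Fermi momentum, a shell typically has $r_3(n)\asymp L$ momenta. Its critical temperature in isolation would be of order $r_3(n)/L^3\asymp L^{-2}$, which is also the order of the level spacing. The shells therefore do not decouple as $L\to\infty$, and the fluctuations of

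$$w(n)=\frac{r_3(n)}{2\pi\sqrt n}$$

matter. A related role of $r_3(n)$ is known for superconducting nanocubes [12]. By counting lattice points in balls, $w$ has mean 1, both over all $n$ and over $n\equiv3\pmod8$.

Call $\mu_0$ *regular* if the bulk potential at $T=0$ has a unique minimizer $m_0$, with $0<m_0<\min(1,\mu_0)$ and $F_m>0$. Every sufficiently large $\mu_0$ is regular, because then $F_m\gtrsim\mu_0^2$ on $[0,1]$. At a regular point put $p_F=\sqrt{\mu_0^2-m_0^2}$. The bulk values of (6) obey

$$D_0=\frac{\nu m_0^2\,p_F}{2\pi^2\mu_0},\qquad 0<a:=D_0/B_0<1 .$$

The infinite system has no transition near such a point.

**Theorem 3.** *Let $\mu_0$ be regular and $I$ a sufficiently small open interval around it. There is a $T_1>0$ such that the following holds in the window $\mu\in I$, $0<T\le T_1$ for large $L$, in both approximations and for all three boundary conditions.*

*(a) For each fixed $\varepsilon>0$, there is no first-order point and no CEP with $T\ge L^{-2+\varepsilon}$.*

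*(b) There is a CEP with $T\gtrsim L^{-2}\ln\ln L$.*

*(c) The number of CEPs is $\gtrsim L^2$.*

The exponent 2 is therefore exact, although the highest endpoint exceeds every fixed multiple of the level spacing. The arithmetic input is proved in the Appendix.

**Lemma 2.** *(i) For $\delta>0$ and $0<\varepsilon<1$ there is a periodic sequence $\tilde w\ge0$ such that, for all large $X$ and $X^\varepsilon\le H\le X$,*

$$\sum_{X<n\le X+H}|w(n)-\tilde w(n)|\le\delta H .$$

*(ii) Let $\mathcal A_z$ be the residue class defined by $n\equiv3\pmod8$ and $n\equiv-1$ modulo every odd prime up to $z$. For fixed $\vartheta>0$, the mean of $w$ over $\mathcal A_z\cap(X,X+\vartheta X]$ is at least $(4/\pi^2)\ln z-o(1)$, uniformly for $3\le z\le\frac1{10}\ln X$.*

*Proof of Theorem 3.*

*Step 1: curvature bounds.* Label the shells, including empty ones, by consecutive integers $j$. Then $p_j^2$ has spacing $d=4\pi^2/L^2$, or $d=8\pi^2/L^2$ for ABC. In both cases the degeneracy is $w_jL^3p_jd/4\pi^2$. Extend $p_j^2$ linearly to real labels, and define the label $x$ of the Fermi surface by $p_x^2=\mu^2-m^2$.

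Fix $1<s<s'<1/a$ and a small $\theta>0$, and put

$$t=\frac{2(1+\theta)\mu_0T}{d},\qquad S(x,t)=\sum_jw_j\,\varphi_t(j-x).$$

From here on, sums over $j$ are restricted to $|p_j-p_F|\le p_F/10$.

Take a small interval $J$ around $m_0$, with ratio of endpoints below $s'/s$, and consider $m\in J$, $\mu$ near $\mu_0$ and $T\le T_1$. As a Riemann sum, $B$ is close to $B_0$. Antiquarks and modes with $E$ outside a fixed small neighborhood of $\mu_0$ contribute arbitrarily little to $D$ when $T_1$ is small. For the other modes, $E_j-\mu=d(j-x)/(E_j+\mu)$ shows that the term $j$ in $D$ is at most $(1+\theta)^2D_0w_j\varphi_t(j-x)$. Since $B_0/D_0>s'$, we obtain

$$F_m\ge(1+\theta)^2D_0\,[s'-S(x,t)].\tag{16}$$

Keeping only the term $j$ in $D$ gives a constant $b_1>0$ such that

$$F_m<0\quad\text{if } x=j\ \text{ and }\ t\le b_1w_j .\tag{17}$$

By uniform convergence of the potential, all minimizers lie in the interior of $J$ when $I$ and $T_1$ are small.

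*Step 2: proof of (a).* The mean of $\tilde w$ is $1+O(\delta)$. Lemma 2(i) therefore implies, for any $\delta>0$, large $L$ and all $x,H$,

$$\sum_{|j-x|\le H}w_j\le(1+\delta)(2H+L^{\varepsilon/2}).\tag{18}$$

Integrating over the level sets of $\varphi_t$ gives $S\le(1+\delta)(1+L^{\varepsilon/2}/4t)$. For $T\ge L^{-2+\varepsilon}$ we have $t\gtrsim L^\varepsilon$, so $S<s$. Then $F_m>0$ throughout $J$ by (16), which proves (a).

*Step 3: curves of constant Fermi momentum.* At fixed $x$ and $T$,

$$\frac{dF}{dm}=F_m+\frac m\mu F_\mu=B+\frac\nu{L^3}\sum_p\frac{m^2(E-\mu)}{\mu E^2}\varphi_T(E-\mu),$$

up to exponentially small antiquark terms. Since $|y|\varphi_T(y)\lesssim e^{-|y|/2T}$, the last sum is $O(T+1/L)$. Thus $dF/dm\ge B_0/2$.

Let $\mathcal X$ be an interval of labels corresponding to a small fixed interval of momenta around $p_F$, so that $|\mathcal X|\asymp L^2$. After decreasing $T_1$ if necessary, each $x\in\mathcal X$ defines a continuous curve of stationary points $m(x,T)\in J$, $\mu(x,T)\in I$, for $0<T\le T_1$. Because $F_\mu>0$, the mass $m(x,T)$ strictly decreases with $x$.

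Call $x$ *good above $t_0$* if, for all $t\ge t_0$ and all $y\neq x$, the average of $S(\cdot,t)$ between $x$ and $y$ is at most $s$. For such $x$, integrate (16) at fixed $\mu=\mu(x,T)$ from $m(x,T)$ to any $m'\in J$. The Jacobian $|\partial x/\partial m|=2m/d$ varies on $J$ by a factor below $s'/s$, so $F(m')$ has the sign of $m'-m(x,T)$. The curve therefore consists of unique minimizers with $F_m>0$.

Lemma 1, part (a) and (17) now give the following rule:

> (R) Let $x_1<j<x_2$, with $x_1,x_2\in\mathcal X$ good above $t_0$ and $b_1w_j\ge t_0>0$. Then a CEP with $t>b_1w_j$ lies strictly between the curves of $x_1$ and $x_2$.

Curves of good labels are ordered in $\mu$, so disjoint intervals $(x_1,x_2)$ give different CEPs.

*Step 4: most labels are good.* For a sequence $u_j\ge0$ let

$$u^\#(x)=\sup_{H>0}\frac1{2H}\sum_{|j-x|\le H}u_j .$$

The Hardy–Littlewood maximal inequality states that the set $\{u^\#>\xi\}$ has measure at most $2\xi^{-1}\sum_ju_j$.

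Averaging $\varphi_t$ between $x$ and $y$ gives a unimodal kernel of integral 1 and height at most $1/|x-y|$, centered at the midpoint. It has a symmetric decreasing majorant about $x$ of integral at most 2. The corresponding average of $\sum_ju_j\varphi_t(j-\cdot)$ is therefore at most $2u^\#(x)$.

Apply this to $u=|w-\tilde w|$, whose sum is $\lesssim\delta L^2$. For small $\delta$, we have $2u^\#\le(s-1)/2$ outside a set of measure $|\mathcal X|/10$. As in Step 2, the periodic part $\tilde w$ contributes at most $(s+1)/2$ to $S$ for all $t\ge t_0$, where $t_0$ depends on its period but not on $L$. Hence nine tenths of $\mathcal X$ are good above $t_0$.

*Step 5: proof of (b).* Lemma 2(ii), with $z\asymp\ln L$, gives a shell with $w_j\gtrsim\ln\ln L$ in the middle third of $\mathcal X$. Both outer thirds contain good labels, so (R) proves (b).

*Step 6: proof of (c).* Fix $z$ with $(4/\pi^2)\ln z\ge t_0/b_1+3$. Apply Lemma 2(i) again, with a tolerance much smaller than the density of $\mathcal A_z$, and call the periodic sequence $\hat w$. By Lemma 2(ii), the mean of $\hat w$ on $\mathcal A_z$ is at least $t_0/b_1+1$.

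Divide $\mathcal X$ into blocks whose length is a common period of $\hat w$ and $\mathcal A_z$. This length does not depend on $L$. By Markov's inequality, in at least nine tenths of the blocks the mean of $|w-\hat w|$ over $\mathcal A_z$ is at most 1. Each such block contains a shell with $b_1w_j\ge t_0$.

Asymptotically nine tenths of the blocks also contain a good label. So in more than half of all triples of consecutive blocks, the middle block contains such a shell and both outer blocks contain good labels. We can select $\gtrsim L^2$ disjoint triples, and (R) gives a CEP for each. ∎

At high density the count becomes explicit, since $a\simeq2m_0^2/\mu_0^2$ is small. For $a<1/80$, take $s=1/(2a)$ and apply Step 4 directly to $u=w$. By (18), only shells within distance $|\mathcal X|$ of $\mathcal X$ can make $w^\#>s/2$, and their total weight is at most $4|\mathcal X|$. All labels outside a set of measure $32a|\mathcal X|$ are then good above every $t_0>0$.

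Rule (R) applies to each nonempty shell with a good label in both adjacent unit intervals. Nonempty shells have density at least $5/6$. Hence at least a fraction $1-80a$ of those in $\mathcal X$ have their own CEP.

### 2.4 Higher cumulants

The cumulants $\chi_k=T^{k-4}\partial_\mu^kP_L$, with $P_L=-\min_m\Omega_L$, feel the box at much higher temperatures. For $\mu\in I$, let $p(\mu)$ be the bulk Fermi momentum at $T=0$ and $v_F=p/\mu$. Since the mass decreases with $\mu$, one has $p'=dp/d\mu>0$.

**Theorem 4.** *Let $T=\tau\ln L/L$ with fixed $\tau>0$. In both approximations,*

$$\partial_\mu^k(P_L-P_\infty)=\mp\frac{6\nu\tau p}{\pi}\,(p')^k\,L^{k-3-\pi\tau/v_F}\ln L\,\left[\sin\!\left(pL+\tfrac{k\pi}2\right)+o(1)\right].\tag{19}$$

*If the zero mode is omitted, the upper sign holds, with an additional error $O(L^{-3})$.*

*Proof.* Integrating (10) from $m=\infty$ gives

$$\delta\Omega=\frac{\nu T}{\pi}\sum_{l\ne0}\frac{\eta_l}{R_l^3}\sum_{j\ge0}\operatorname{Re}\left[(1+\kappa_jR_l)e^{-\kappa_jR_l}\right].$$

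The extra sMFA term is exponentially small. The bulk potential is the convolution in $\mu$ of its $T=0$ limit with $\varphi_T$. Near the minimum its derivatives are therefore bounded, and its minimizer $m_\infty$ moves by $O(T^2)$.

At $m_\infty$ and fixed $j$, one has $\kappa_j=-ip+\omega_j/v_F+O(T^2)$. Moreover $LT^2\to0$ and $LT\to\infty$. By the bounds on $\operatorname{Re}\kappa_j$ after (10), the terms with $j=0$, $|l|=1$ dominate by a power of $L$. Thus

$$\delta\Omega(m_\infty)=\pm\frac{6\nu p}{\pi}\,\epsilon_L\,[\sin pL+o(1)],\qquad \epsilon_L=TL^{-2-\pi\tau/v_F}.$$

Within distance $O(1/L)$ of the minimum, each derivative in $m$ or $\mu$ costs at most a factor of order $L$, also in the remainder.

In the variables $L(m-m_\infty)$ and $L\mu$, the function $L^2\delta\Omega$ is therefore a perturbation of size $L^2\epsilon_L\to0$, in every $C^k$ norm, of a nondegenerate minimum. This minimum is the global one by Step 2 above. Hence $P_L-P_\infty=-\delta\Omega(m_\infty)+O(L^2\epsilon_L^2)$, with a factor $L$ in the error for each derivative. This gives (19).

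For PBC\*, the zero-mode term is $O(L^{-3})$ with all its derivatives, and we include it in the unperturbed potential. ∎

For $k\ge4$ the sharp threshold is thus

$$T_k=\frac{(k-3)\,v_F}{\pi}\,\frac{\ln L}{L}.\tag{20}$$

For fixed $T/T_k>1$, the derivative $\partial_\mu^kP_L$ approaches its bulk value. For fixed $T/T_k<1$, the correction dominates, and $\chi_k$ has alternating positive and negative stripes with period $2\pi/(p'L)$ in $\mu$.

The damping factor $e^{-\pi TL/v_F}$ is the familiar one of shell oscillations in mesoscopic systems [13]. Here it implies that $\chi_4$, $\chi_6$ and $\chi_8$, the cumulants mapped in [1], develop such stripes up to temperatures in the ratio $1:3:5$. By Theorem 3, these temperatures are far above all endpoints in the window.

## Appendix: Proof of Lemma 2

Almost periodicity of $w$ on long intervals is known [14]. We need it on every short interval, and obtain this with the large-sieve method for $L(1,\chi)$ of [15]. Part (ii) follows Chowla's construction of large values of $L(1,\chi)$ [16].

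Let $\psi_n(k)=\left(\frac{-4n}{k}\right)$ and $\ell(n)=\sum_{k\ge1}\psi_n(k)/k>0$. We use three classical facts.

- *Gauss's formula* [17]. With $\varrho(n)=12$ for $n\equiv1,2,5,6$, $\varrho(n)=8$ for $n\equiv3$, and $\varrho(n)=0$ for $n\equiv0,4,7\pmod8$,
$$w(n)=\frac1{\pi^2}\sum_{e^2|n}\frac{\varrho(n/e^2)\,\ell(n/e^2)}{e}.\tag{21}$$
- *Pólya–Vinogradov* [18]. A nonprincipal character modulo $Q$ has sums $O(\sqrt Q\ln Q)$ over intervals.
- *The large sieve* [18]. Summed over primitive characters of conductor at most $Q$,
$$\sum_\psi\Big|\sum_{k\le Z}a_k\psi(k)\Big|^2\le(Z+Q^2)\sum_k|a_k|^2 .$$

**Part (i).** Let $\ell_K(n)=\sum_{k\le K}\psi_n(k)/k$, which is periodic in $n$. We first show that, for a suitable $K=K(\delta)$ and large $X$,

$$\sum_{X<n\le X+H}|\ell(n)-\ell_K(n)|\le\delta H .\tag{22}$$

Put $Y=X^{\varepsilon/4}$. If $kk'$ is odd and not a square, the sum of $\psi_n(kk')$ over any interval of $n$ is at most $kk'$ in modulus. Hence

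$$\sum_{X<n\le X+H}|\ell_Y(n)-\ell_K(n)|^2\le Y^2+(H+1)\sum_{i>K}\frac{d_2(i^2)}{i^2},$$

where $d_j$ is the $j$-fold divisor function. The series converges and $Y^2=o(H)$. By Cauchy–Schwarz, it remains to show that $\sum|\ell-\ell_Y|=o(H)$.

Each $\psi_n$ is induced by a nonprincipal primitive character $\psi$ of conductor at most $8X$. Put $G(y)=\sum_{k\le y}\psi(k)$. Call $\psi$ *exceptional* if $|G(y)|>3y/\ln^3X$ for some $y\in[\sqrt Y,X^2]$. In that case $|G(y)|>y/\ln^3X$ at one of the $O(\ln^4X)$ points of a geometric grid with ratio $1+\ln^{-3}X$.

For a grid point $y$, take the least integer $j$ with $y^j\ge X^2$, so that $j\le16/\varepsilon+1$. The coefficients of $G(y)^j$ are at most $d_j(k)=X^{o(1)}$. The large sieve gives

$$\sum_\psi|G(y)|^{2j}\le y^{2j}X^{o(1)} .$$

There are thus only $X^{o(1)}$ exceptional characters. Each fixes the squarefree part of $n$, so it belongs to at most $1+H/\sqrt X$ values of $n$ in the interval. Since $|\ell-\ell_Y|\lesssim\ln X$ always, these values contribute $o(H)$.

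For a nonexceptional $\psi$, partial summation, with $|G|\le8X$ beyond $X^2$, gives

$$\Big|\sum_{k>y}\frac{\psi(k)}k\Big|\lesssim\ln^{-2}X\qquad(\sqrt Y\le y\le Y).$$

For smaller $y$ this sum is $O(\ln X)$. Now $\psi_n(k)$ equals $\psi(k)$ when $(k,2n)=1$ and vanishes otherwise. Möbius inversion, with the divisors split at $\sqrt Y$, yields

$$|\ell(n)-\ell_Y(n)|\le\sum_{e|2n}\frac1e\Big|\sum_{k>Y/e}\frac{\psi(k)}k\Big|\lesssim\frac1{\ln X}+\frac{X^{o(1)}}{\sqrt Y}.$$

This proves (22).

We now insert (22) into (21). The terms with $e>Y$ contribute at most $X^{o(1)}/Y$ for each $n$. For $e\le Y$, the integer $n/e^2$ runs through an interval of length $H/e^2\ge X^{\varepsilon/2}$. Equation (22), with $\varepsilon/2$ in place of $\varepsilon$, applies there and shows that $\ell$ has bounded mean.

The terms with $e_0<e\le Y$ therefore contribute $O(H/e_0^2)$ in total. Choose $e_0$ large and replace $\ell$ by $\ell_K$ in the finitely many remaining terms. The positive part of the resulting periodic sequence is the required $\tilde w$.

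**Part (ii).** The modulus of $\mathcal A_z$ is at most $4\cdot4^z\lesssim X^{0.14}$, so the interval contains $\gtrsim X^{0.86}$ members of the class. For these, $w(n)\ge8\ell(n)/\pi^2$ by (21). Pólya–Vinogradov gives $\ell(n)=\ell_X(n)+o(1)$.

For odd $k$ and $n\in\mathcal A_z$, one has $\psi_n(k)=\left(\frac{-n}{k'}\right)$, where $k'$ is the part of $k$ composed of primes above $z$. This equals 1 for $k\le z$, and it is nonnegative whenever $k'$ is a square.

If $k'$ is not a square, the sum over the progression is $O(\sqrt k\ln k)$, because $k'$ is coprime to the modulus. These $k$ contribute $O(\sqrt X\ln X)$ to $\sum_n\ell_X(n)$, hence $o(1)$ to the mean. The mean of $\ell$ is therefore at least

$$\sum_{k\le z,\ k\text{ odd}}\frac1k-o(1)\ge\tfrac12\ln z-o(1),$$

which proves (ii). ∎
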